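# Complete metrics and invariant linearization of proper Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of del Hoyo and de Melo that a proper Lie groupoid is invariantly linearizable if and only if it carries a complete 2-metric. The proof rests on a criterion that decides which metrics on the base of a Lie groupoid extend to the groupoid. The criterion is modelled on Ševera and Strobl's transverse generalized metrics. We also determine the local structure of the singular foliations satisfying it, and answer a question of Nahari and Strobl in the smooth category.

## 1. Introduction

All manifolds are smooth, Hausdorff and second countable. A Lie groupoid $G\rightrightarrows M$ is *proper* if $(s,t):G\to M\times M$ is proper. Its linear model at an orbit $O$ is the action groupoid $G_O\ltimes\nu O$ of the normal representation.

The groupoid is *invariantly linearizable* if for every orbit $O$ there are **saturated** open neighbourhoods $U\subset M$ of $O$ and $V\subset\nu O$ of the zero section, and an isomorphism $G|_U\cong(G_O\ltimes\nu O)|_V$ that is the identity on $G_O$.

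Without the word "saturated", this holds for all proper groupoids by the Weinstein–Zung theorem (see [CS]). With it, it holds for source-proper groupoids and for proper group actions, but not in general. Crainic and Struchiner [CS] asked for a criterion covering both cases.

We use the metrics of del Hoyo and Fernandes [dHF].

- A *0-metric* is a Riemannian metric on $M$ for which the normal representations are isometric.
- For $n\ge1$, an *$n$-metric* is a metric on the manifold $G^{(n)}$ of commutative $n$-simplices that is invariant under permutation of the vertices and makes the face maps Riemannian submersions. It induces $k$-metrics for all $k<n$.
- A *simplicial metric* is a sequence of $n$-metrics $\eta^{(n)}$, $n\geq 0$, each inducing the previous one.

In particular, a 1-metric is an inversion-invariant metric on $G$ for which $s$ and $t$ are Riemannian submersions.

### Previously known results

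Every proper groupoid has a 0-metric [PPT] and a 2-metric [dHF]. Del Hoyo and de Melo [dHdM] disproved the criterion proposed in [CS], and proved the following for proper $G$.

> **(i)** If $G$ has a 2-metric inducing a complete metric on $M$, then $G$ is invariantly linearizable.
>
> **(ii)** If $G$ is invariantly linearizable, then it has a complete 0-metric.

They conjectured the converse of (i), and proved it for regular groupoids.

The gap between (i) and (ii) is the *extension problem*: which 0-metrics are induced by 1-metrics or 2-metrics? Every 0-metric extends to a 1-metric on a foliation groupoid [dHF], and to a 2-metric on a regular proper groupoid [dHdM]. A non-proper example where extension fails is given in [dHF].

### New results

**Theorem A.** *For a proper Lie groupoid $G\rightrightarrows M$ the following are equivalent.*

1. *$G$ is invariantly linearizable.*
2. *$G$ has a complete 0-metric.*
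3. *$G$ has a 2-metric inducing a complete metric on $M$.*
4. *$G$ has a simplicial metric with every $\eta^{(n)}$ complete.*

This proves the conjecture, and also the converse of (ii).

**Corollary.** *A proper Lie groupoid is invariantly linearizable if and only if $M$ has a complete metric with the following property: whenever $u\in C^\infty(M)$ is constant on orbits, so is $|du|^2$. In particular, invariant linearizability depends only on the partition of $M$ into orbits.*

From now on we record a metric by its inverse, a positive definite section $h$ of $S^2TM$. Let $\rho:A\to TM$ be the anchor of the Lie algebroid of $G$, and put
$$\mathcal I=\rho(\Gamma A)\odot\mathfrak X(M)\subset\Gamma(S^2TM).$$
A local bisection $b$ induces a local diffeomorphism $\phi_b=t\circ b$ of $M$. We call $h$ **strongly invariant** if

- **(S1)** $\mathcal L_{\rho(e)}h\in\mathcal I$ for all $e\in\Gamma A$, and
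- **(S2)** every arrow lies on a local bisection $b$ such that $(\phi_b)_*h-h\in\mathcal I$ on the image of $\phi_b$.

**Theorem B.** *Let $G\rightrightarrows M$ be a Lie groupoid. A metric on $M$ is induced by a 1-metric if and only if it is strongly invariant. If $G$ is proper, this holds if and only if it is induced by a simplicial metric. If the source fibres are connected, (S1) implies (S2).*

**Theorem C.**

*(a) Let $h$ be a 0-metric on a proper Lie groupoid and let $\varepsilon:M\to(0,1)$ be continuous. There is a metric $h'$, induced by a simplicial metric, that gives the same inner products as $h$ on the normal spaces to the orbits and satisfies $(1-\varepsilon)h\le h'\le(1+\varepsilon)h$.*

*(b) The proper groupoid $SU(3)\ltimes(\mathbb C^3\oplus\mathbb C^3)$ has a complete real analytic 0-metric that is not induced by a 1-metric on any Lie groupoid with the same orbits.*

Condition (S1) makes sense for any *singular foliation* $\mathcal F$, that is, any involutive, locally finitely generated module of vector fields. Nahari and Strobl [NS1], building on Kotov and Strobl [KS], call $(\mathcal F,h)$ a *module singular Riemannian foliation* (module SRF) if $\mathcal L_Xh\in\mathcal F\odot\mathfrak X(M)$ for all $X\in\mathcal F$. They note that Riemannian groupoids give examples.

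They ask the following [NS1, NS2]. If the leaves of a singular foliation form a singular Riemannian foliation in Molino's sense, are they the leaves of a module SRF for the same metric? Their counterexample [NS2] excludes real analytic modules and leaves the smooth case open.

**Theorem D.** *Near any point, a module SRF is diffeomorphic to the module on $\mathbb R^k\times\mathbb R^q$ generated by the translations of $\mathbb R^k$ and a Lie subalgebra of $\mathfrak{so}(q)$. At a zero-dimensional leaf, geodesic normal coordinates give such a diffeomorphism. The question of Nahari and Strobl has a negative answer in the smooth category, even for the orbits of a compact group.*

### Method

Ševera and Strobl [ŠS] study a compatibility condition that is stated as the existence of auxiliary connections. They show that it is equivalent to invariance of the metric *modulo the gauge directions*. This invariance is membership of a Lie derivative in a module, and the connections are recovered from it by a partition of unity.

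We apply this idea with a groupoid metric as the auxiliary datum. The transverse metric is the class of $h$ in $\Gamma(S^2TM)/\mathcal I$. At singular orbits this class can carry more information than the inner products on the normal spaces. Theorem B says that $h$ extends exactly when its class is invariant. We may therefore change $h$ by any element of $\mathcal I$, with cutoffs that need not be invariant, and this freedom is enough to achieve completeness.

## 2. Preliminaries

We view a symmetric tensor $q\in S^2V$ as a map $V^*\to V$, and write $L_*q=LqL^T$ for a linear map $L$. A submersion $f:(P,\eta)\to(Q,h)$ is Riemannian exactly when $df_*\eta=h$ at every point. This condition is affine in $\eta$, so it is preserved by gluing with partitions of unity on $P$.

Take $A=\ker ds|_M$. Right translation gives an isomorphism $\iota:t^*A\to\ker ds$ with $dt\circ\iota=\rho$. The conormal space to the orbit at $x$ is $N_x=\ker\rho_x^T$. The elements of $\mathcal I$ are the tensors
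$$\Sigma(C)=\rho C+C^T\rho^T,\qquad C\in\Gamma\operatorname{Hom}(T^*M,A).$$
They vanish, as quadratic forms, on $N=\bigcup_xN_x$. Membership in $\mathcal I$ is a local condition.

Every arrow lies on a local bisection $b$, and $d\phi_b$ induces the normal representation of that arrow. So $h$ is a 0-metric if and only if all the tensors $(\phi_b)_*h-h$ vanish on $N$. It suffices to test one bisection through each arrow. In particular, strongly invariant metrics are 0-metrics.

Conjugation by $b$ induces a bundle isomorphism $\operatorname{Ad}_b$ of $A$ over $\phi_b$ with $\rho\operatorname{Ad}_b=d\phi_b\,\rho$. Hence
$$(\phi_b)_*\Sigma(C)=\Sigma(b_*C),\qquad b_*C=\operatorname{Ad}_b\,C\,d\phi_b^T.\tag{1}$$
Also $\mathcal L_{\rho(e)}\mathcal I\subset\mathcal I$, because $\rho$ preserves brackets. These two facts give:

**Lemma 1.** *If $h$ is strongly invariant and $h'\in h+\mathcal I$ is positive definite, then $h'$ is strongly invariant.*

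We need two facts from linear algebra.

**Lemma 2.** *Let $\alpha:E\to F$ be a vector bundle map of constant rank; the base may be a point. If $q\in\Gamma(S^2F)$ vanishes on $\ker\alpha^T$, then $q=\alpha C+C^T\alpha^T$ for a smooth $C:F^*\to E$.*

*Proof.* Choose $\kappa:F\to E$ such that $\Pi=\alpha\kappa$ is a projection onto $\operatorname{im}\alpha$. Then $1-\Pi^T$ takes values in $\ker\alpha^T$, so $(1-\Pi)q(1-\Pi^T)=0$. Take $C=\kappa q(1-\tfrac12\Pi^T)$. ∎

**Lemma 3.** *Let $K,K'$ be subspaces of a finite-dimensional real vector space $V$. If $q\in S^2V$ is positive definite on each of the annihilators $K^\circ$ and $K'^\circ$, then $q+k$ is positive definite for some $k\in K\odot K'$.*

*Proof.* Let $W=K^\circ\cap K'^\circ$. Since $q$ is definite on $W$, we have $V^*=W\oplus W^\perp$, where $\perp$ refers to $q$. Put $U=K^\circ\cap W^\perp$ and $U'=K'^\circ\cap W^\perp$. Then $U\cap U'=0$. Choose $Z$ with $W^\perp=U\oplus U'\oplus Z$.

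In the decomposition of $V$ dual to $V^*=W\oplus U\oplus U'\oplus Z$, we have $K=U'^*\oplus Z^*$ and $K'=U^*\oplus Z^*$. Adding an element of $K\odot K'$ therefore changes the blocks $UU'$, $UZ$, $U'Z$ and $ZZ$ of $q$ arbitrarily, and leaves the others fixed. Make the first three zero and the last positive definite. The result is block diagonal with positive definite blocks. ∎

## 3. Extension to a 1-metric

In this section $G$ need not be proper.

**Lemma 4.** *Let $\theta$ be a smooth section of $S^2TG$ along the image of a local bisection $b$. If $ds_*\theta=0$, then $dt_*\theta\in\mathcal I$ on the image of $\phi_b$.*

*Proof.* Since $\ker\iota^T=\operatorname{im}ds^T$, Lemma 2 gives $\theta=\iota B+B^T\iota^T$ with $B$ smooth. Hence $dt_*\theta=\Sigma(B\,dt^T)$. ∎

**Proposition 5.** *A metric $h$ on $M$ is induced by a 1-metric if and only if it is strongly invariant. If the source fibres are connected, (S1) implies (S2).*

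*Proof.* Suppose that a 1-metric $\eta$ induces $h$. For any local bisection $b$, Lemma 4 applied to $\eta-db_*h$ gives $h-(\phi_b)_*h\in\mathcal I$. This proves (S2).

For $e\in\Gamma A$, the right-invariant field $e^R$ is $s$-related to $0$ and $t$-related to $\rho(e)$. So $\theta=\mathcal L_{e^R}\eta$ satisfies $ds_*\theta=0$ and $dt_*\theta=\mathcal L_{\rho(e)}h$. Lemma 4 along the unit section gives (S1).

We prove the converse in three steps.

*Step 1: integrating (S1).* Let $e\in\Gamma A$ have compact support. It generates global bisections $\exp(\tau e)$, $\tau\in\mathbb R$, which cover the flow $\phi_\tau$ of $\rho(e)$. Write $\mathcal L_{\rho(e)}h=\Sigma(C)$. By (1),
$$(\phi_\tau)_*h-h=-\int_0^\tau(\phi_\sigma)_*\mathcal L_{\rho(e)}h\,d\sigma=\Sigma\Big(-\int_0^\tau\exp(\sigma e)_*C\,d\sigma\Big).\tag{2}$$
The argument of $\Sigma$ is jointly smooth in $\tau$ and the point of $M$.

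Moreover, if $(\phi_b)_*h=h+\Sigma(C)$ and $(\phi_{b'})_*h=h+\Sigma(C')$, then
$$(\phi_{bb'})_*h=h+\Sigma(C+b_*C').\tag{3}$$
If the source fibres are connected, every arrow lies on a finite product of bisections $\exp(e)$, because the fields $e^R$ span $\ker ds$. In that case (2) and (3) give (S2).

*Step 2: a local solution, possibly indefinite.* Assume (S1) and (S2). Fix an arrow $a=b(x_0)$, with $b$ as in (S2). Choose compactly supported sections $e_1,\dots,e_r$ that form a basis of $A_{t(a)}$, and put
$$b_\tau=\exp(\tau_1e_1)\cdots\exp(\tau_re_r)\,b,\qquad\tau\in\mathbb R^r.$$
By the inverse function theorem, $(\tau,x)\mapsto b_\tau(x)$ maps a neighbourhood of $(0,x_0)$ diffeomorphically onto a neighbourhood $\Omega$ of $a$. Define $\zeta\in\Gamma(S^2T\Omega)$ by $\zeta_{b_\tau(x)}=(db_\tau)_*h_x$. By (2) and (3),
$$ds_*\zeta=h,\qquad dt_*\zeta=h+\rho C+C^T\rho^T,$$
where $C$ is a smooth section of $t^*\operatorname{Hom}(T^*M,A)$ over $\Omega$.

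Choose a smooth right inverse $\lambda:t^*TM\to TG$ of $dt$, and set
$$q=\zeta-\iota C\lambda^T-\lambda C^T\iota^T.$$
Then $ds_*q=h$ and $dt_*q=h$ on $\Omega$.

*Step 3: positivity and gluing.* The last two equations show that $q_a$ is positive definite on the annihilators of $\ker ds_a$ and of $\ker dt_a$. By Lemma 3 there are vectors $X_i\in\ker ds_a$ and $Y_i\in\ker dt_a$ such that $q_a+\sum X_i\odot Y_i$ is positive definite.

Extend $X_i$ and $Y_i$ to smooth sections of the vector bundles $\ker ds$ and $\ker dt$. Both $ds_*$ and $dt_*$ annihilate $X_i\odot Y_i$. So near $a$, the tensor $q+\sum X_i\odot Y_i$ is a metric for which $s$ and $t$ are Riemannian submersions to $(M,h)$.

A partition of unity on $G$ gives a global metric $\eta$ with this property. Inversion exchanges $s$ and $t$, so $\frac12(\eta+\mathrm{inv}_*\eta)$ is a 1-metric inducing $h$. ∎

## 4. Simplicial extension and approximation

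In Sections 4 and 5, $G$ is proper. We use the following standard facts [C, CM, PPT].

- The orbits are closed embedded submanifolds, and the saturation of a compact set is closed.
- The space $M/G$ is locally compact Hausdorff. Smooth invariant functions separate orbits, and one of them descends to a proper function on $M/G$.
- There is a *normalized Haar system*. This is a family of probability measures $m^x$ on $t^{-1}(x)$, invariant under left translations, given by a smooth nonnegative density on whose support $t$ is proper.

The next lemma is the averaging construction of del Hoyo and Fernandes [dHF]. We give the proof because we need the formula for the base metric.

**Lemma 6.** *Let $\zeta$ and $h$ be metrics on $G$ and $M$ with $ds_*\zeta=h$. There is a simplicial metric with*
$$\eta^{(0)}_x=\int_{t^{-1}(x)}dt_*\zeta\;dm^x.\tag{4}$$

*Proof.* Let $P_n$ be the manifold of tuples $(a_0,\dots,a_n)$ of arrows with a common source. Write $\zeta=\kappa+\sigma_*h$, where $\kappa\in\Gamma(S^2\ker ds)$ is the fibre metric and $\sigma$ is the horizontal lift for $s$. Define a metric on $P_n$ by
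$$\zeta_n=\kappa_{a_0}+\dots+\kappa_{a_n}+(\sigma_{a_0},\dots,\sigma_{a_n})_*h.$$
It is permutation invariant. Forgetting an entry pushes $\zeta_n$ forward to $\zeta_{n-1}$, and $\zeta_0=\zeta$.

Let $\pi_n:P_n\to G^{(n)}$ send a tuple to the simplex with vertices $t(a_i)$ and edges $a_ia_j^{-1}$. It is a surjective submersion, and $\pi_0=t$. The fibre through $(a_i)$ is parametrized by $k\mapsto(a_ik)$, for $k\in t^{-1}(s(a_0))$.

Transport $m^{s(a_0)}$ to this fibre. By left invariance, the resulting measure $m_z$ on $\pi_n^{-1}(z)$ does not depend on the chosen tuple. Set
$$\eta^{(n)}_z=\int_{\pi_n^{-1}(z)}(d\pi_n)_*\zeta_n\;dm_z.$$
This tensor is smooth and positive definite.

Permuting entries covers permutation of vertices, and forgetting an entry covers a face map. Both operations map fibres to fibres and preserve the measures. Hence permutations are isometries of $\eta^{(n)}$, and face maps push $\eta^{(n)}$ forward to $\eta^{(n-1)}$. ∎

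For any $h$, a choice of connection for $s$ and of a fibre metric gives a $\zeta$ as in Lemma 6. By Proposition 5, every proper groupoid therefore has a strongly invariant metric.

**Proof of Theorem B.** In view of Proposition 5, it remains to extend a metric $h$ induced by a 1-metric $\zeta$ to a simplicial metric. Apply Lemma 6 to $\zeta$. The integrand in (4) is the constant $h_x$, so $\eta^{(0)}=h$. ∎

**Proof of Theorem C(a).** Choose a metric $\zeta$ on $G$ with $ds_*\zeta=h$, and let $h_0$ be the metric (4). It is strongly invariant by Proposition 5.

Along any local bisection $b$, Lemma 4 gives $dt_*\zeta-(\phi_b)_*h\in\mathcal I$. Since $h$ is a 0-metric, it follows that $dt_*\zeta$ agrees with $h$ on $N$ at every arrow. Thus $h_0=h$ on $N$.

Fix $x\in M$ and apply Lemma 2 to the single linear map $\rho_x$. After extending the resulting linear map smoothly, we obtain $C_x\in\Gamma\operatorname{Hom}(T^*M,A)$ with $h_0+\Sigma(C_x)=h$ at the point $x$. On a neighbourhood $U_x$ of $x$ we then have
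$$(1-\varepsilon)h\le h_0+\Sigma(C_x)\le(1+\varepsilon)h.$$
Take a locally finite partition of unity $(\chi_i)$ with $\operatorname{supp}\chi_i\subset U_{x_i}$, and put
$$h'=h_0+\Sigma\Big(\sum_i\chi_iC_{x_i}\Big).$$
Then $h'$ satisfies the same inequalities everywhere, and $h'=h$ on $N$. It is strongly invariant by Lemma 1, so Theorem B applies. ∎

## 5. Complete metrics

We first describe 0-metrics in terms of the orbits alone.

**Lemma 7.** *A metric $h$ is a 0-metric if and only if $|du|_h^2$ is invariant for every smooth invariant function $u$.*

*Proof.* For invariant $u$, the differential $du$ takes values in $N$, and
$$\big((\phi_b)_*h-h\big)(du,du)=|du|^2_h\circ\phi_b^{-1}-|du|_h^2.$$
This proves the forward implication. For the converse it suffices to show that each $\xi\in N_x$ is a limit in $T^*M$ of values of differentials of invariant functions.

Let $O$ be the orbit of $x$. Choose a smooth $w\ge0$ that vanishes on $O$ with positive definite normal Hessian. Put $u(y)=\int w\circ s\,dm^y$. This function is smooth and invariant, and it vanishes on $O$.

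Both $w\circ s$ and $w\circ t$ vanish with positive definite normal Hessian along $s^{-1}(O)=t^{-1}(O)$. They are therefore comparable near each point of this submanifold. Integrating near an arrow of $t^{-1}(x)$ where the Haar density is positive gives $u\ge cw$ near $x$, for some $c>0$.

So the Hessian of $u$ at $x$ has image $N_x$. Choose a curve $\gamma$ with $\gamma(0)=x$ and $\operatorname{Hess}u(\dot\gamma(0),\cdot)=\xi$. Then $d(u/\tau)_{\gamma(\tau)}\to\xi$ as $\tau\to0$. ∎

The next proposition follows at once from (ii) and Theorem C(a). We also give a direct proof, so that the conjectured implication does not depend on (ii). The device of making a sequence of walls thick comes from [dH] and [dHdM]. The new point is that this can be done within one class modulo $\mathcal I$.

**Proposition 8.** *An invariantly linearizable proper groupoid has a complete strongly invariant metric.*

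*Proof.* Take a strongly invariant metric $h$ and a smooth invariant function $u$ that is proper on $M/G$. Multiplication by a positive smooth invariant function preserves (S1) and (S2). Replacing $h$ by $h/(1+|du|_h^2)$, we may assume $|du|_h\le1$.

*Tubes.* Let $O$ be an orbit, with an invariant linearization $U\cong V\subset\nu O$. The normal bundle has an invariant fibre norm, and $V$ is saturated. After rescaling the norm, $V$ therefore contains the closed unit disc bundle.

Let $B\subset U$ correspond to this disc bundle, and let $p:U\to O$ correspond to the bundle projection. The set $B$ is closed in $M$, since it is the saturation of one compact disc. The map $p|_B$ is proper, and $p$ restricts to a submersion on each orbit in $U$.

Choose a proper smooth function $f:O\to[0,\infty)$ and put $F=f\circ p$. Then $F|_B$ is proper, and $dF\circ\rho\neq0$ at every point where the value of $F$ is a regular value of $f$.

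Choose countably many such data $(U_i,B_i,f_i,F_i)$ whose open unit disc bundles cover $M$.

*Walls.* Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $M$. Let $i(1),i(2),\dots$ list each index infinitely often. Inductively choose intervals $J_j=[c_j,c_j+\delta_j]$ of regular values of $f_{i(j)}$, with $c_j>j$ and $\delta_j>0$, such that the compact set
$$W_j=B_{i(j)}\cap F_{i(j)}^{-1}(J_j)$$
misses $K_j\cup W_1\cup\dots\cup W_{j-1}$. This is possible because the regular values of a proper function are open and dense, and $F_i$ is bounded on the intersection of $B_i$ with any compact set.

The sets $W_j$, some of which may be empty, are disjoint and locally finite. Choose disjoint, locally finite open neighbourhoods $\Omega_j\subset U_{i(j)}$ of them on which $dF_{i(j)}\circ\rho\ne0$.

On $\Omega_j$ choose $X_j=\rho(e_j)$ with $X_j(F_{i(j)})=1$, and put
$$h_j=(1-X_j\otimes dF_{i(j)})_*h+\delta_j^2\,X_j\otimes X_j.$$
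Then $h_j$ is positive definite, $h_j-h\in\mathcal I$ on $\Omega_j$, and $|dF_{i(j)}|_{h_j}=\delta_j$.

Choose smooth $\chi_j:M\to[0,1]$ supported in $\Omega_j$ and equal to $1$ on $W_j$. By Lemma 1, the metric
$$h'=h+\sum_j\chi_j(h_j-h)$$
is strongly invariant. Any arc in $W_j$ along which $F_{i(j)}$ runs from $c_j$ to $c_j+\delta_j$ has $h'$-length at least $1$.

*Completeness.* It suffices to show that every curve $\gamma:[0,1)\to M$ of finite $h'$-length stays in a compact set.

Since $h'=h$ on $N$, we have $|du|_{h'}\le1$. So the projection $\bar\gamma$ stays in a compact subset of $M/G$. For any smooth invariant $v$, the function $|dv|_{h'}$ is continuous and invariant, hence bounded along $\gamma$. Thus $v\circ\gamma$ converges. Since such functions separate orbits, $\bar\gamma$ converges in $M/G$.

A tail of $\gamma$ therefore lies in some $B_i$. If $F_i$ were unbounded on this tail, $\gamma$ would cross infinitely many of the disjoint walls $W_j$ with $i(j)=i$, and would have infinite length. So $F_i$ is bounded on the tail, which then lies in a compact set. ∎

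**Proof of Theorem A.** Clearly (4) implies (3), and (3) implies (2). The implication from (3) to (1) is result (i) of [dHdM].

Each of (1) and (2) yields a complete strongly invariant metric $h'$. For (1) this is Proposition 8. For (2), apply Theorem C(a) with $\varepsilon=\frac12$. By Theorem B, $h'$ is induced by a simplicial metric.

The vertex maps $G^{(n)}\to M$ are Riemannian submersions, so they do not increase length. Together they form a proper map $G^{(n)}\to M^{n+1}$, because $G$ is proper. Hence every curve of finite length in $G^{(n)}$ stays in a compact set, and $\eta^{(n)}$ is complete. This proves (4). ∎

The Corollary follows from Lemma 7 and the equivalence of (1) and (2).

## 6. Local structure and counterexamples

For a vector field $X$, let $\mu_X(\xi)=\xi(X)$ be the associated function on $T^*M$. Its Hamiltonian vector field is the cotangent lift $\hat X$. As in [ŠS, §7] and [NS1], the module condition says that the Hamiltonian $\frac12h(\xi,\xi)$ preserves the ideal of the constraints $\mu_X$.

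**Proposition 9.** *Let $(\mathcal F,h)$ be a module SRF whose elements all vanish at $x$. Their linear parts form a Lie algebra $\mathfrak k\subset\mathfrak{so}(T_xM)$. In geodesic normal coordinates, $\mathcal F$ is generated near $x$ by the linear vector fields in $\mathfrak k$.*

*Proof.* Let $X_1,\dots,X_r$ be local generators, with linear parts $L_1,\dots,L_r$. These span $\mathfrak k$, which is a Lie algebra by involutivity. Each $L_i$ is skew because $\mathcal L_{X_i}h$ vanishes at $x$.

Let $\mu=(\mu_{X_1},\dots,\mu_{X_r})^T$, and let $\Phi_\tau$ be the geodesic flow on $T^*M$. The derivative of $\mu_{X_i}$ along this flow is $-\frac12(\mathcal L_{X_i}h)(\xi,\xi)$. By hypothesis, $\dot\mu=\omega\mu$ for a smooth matrix-valued function $\omega$ on the cotangent bundle of a neighbourhood of $x$. Solving this linear equation gives
$$\mu\circ\Phi_1=P\mu$$
near $0_x\in T^*M$, with $P$ smooth and invertible.

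The function $\mu$ vanishes on $T_x^*M$, so $d(\mu\circ\Phi_1)=P\,d\mu$ at points of this fibre. Since $\Phi_1$ is symplectic,
$$\hat X_i(\Phi_1\xi)=\sum_jP_{ij}(\xi)\,d\Phi_1\big(\hat X_j(\xi)\big)\qquad\text{for small }\xi\in T^*_xM.$$

The field $\hat X_j$ is tangent to $T_x^*M$, where it equals $\xi\mapsto-L_j^T\xi$. Identify $T_x^*M$ with $T_xM$ using $h$. Then this field becomes $\xi\mapsto L_j\xi$, and the base point of $\Phi_1\xi$ is $\exp_x\xi$. Projecting to $M$ gives
$$X_i(\exp_x\xi)=\sum_jP_{ij}(\xi)\,(d\exp_x)_\xi(L_j\xi).$$
Since $P$ is invertible, the two families of vector fields generate the same module. ∎

### The example

Let $SU(3)$ act diagonally on pairs $z=(u,v)\in\mathbb C^3\oplus\mathbb C^3$. Its orbits are the level sets of the Hermitian Gram matrix of $(u,v)$. Indeed, two pairs with the same Gram matrix differ by a unitary map, whose determinant can be corrected on the orthogonal complement of $u$ and $v$.

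Let $h_E$ be the Euclidean metric and $\times$ the complex bilinear cross product. Define
$$Y(u,v)=(0,\overline{u\times v}),\qquad h=h_E+(\operatorname{Re}u_1)^2\,Y\otimes Y.$$
The vector $\overline{u\times v}$ is Hermitian-orthogonal to $u$ and $v$. So the flow of $Y$ preserves the Gram matrix, and $Y$ is tangent to the orbits. Hence $h=h_E$ on $N$, and $h$ is a real analytic 0-metric.

The Hamiltonians of $h$ and $h_E$ differ by a multiple of $\mu_Y^2$, so their geodesic flows agree on $N$. Thus the orbits form a singular Riemannian foliation for $h$ in Molino's sense.

For $r=|z|$ we have $h(dr,\cdot)=\partial_r$. So $|dr|_h=1$, the metric is complete, and the rays from $0$ are unit speed geodesics. The standard coordinates are therefore normal coordinates at $0$.

**Proposition 10.** *On no ball around $0$ are these orbits the leaves of a module SRF for $h$.*

*Proof.* Suppose that $\mathcal F$ is such a module. By Proposition 9, it is generated near $0$ by a Lie algebra $\mathfrak k$ of skew linear fields tangent to the orbits.

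Each $L\in\mathfrak k$ annihilates the entries of the Gram matrix. Being skew, it commutes with the corresponding symmetric operators $1\otimes S$ on $\mathbb C^3\otimes\mathbb C^2$, where $S$ is Hermitian. The Hermitian matrices generate $M_2(\mathbb C)$ as a real algebra. Hence $\mathfrak k\subset\mathfrak u(3)$, acting diagonally.

Put $Q=(\operatorname{Re}u_1)^2\mu_Y^2$, and let $(L_j)$ be a basis of $\mathfrak k$. Each $L\in\mathfrak k$ preserves $h_E$, so the module condition gives
$$\hat LQ=\sum_j\omega_j\,\mu_{L_j}\tag{5}$$
near $z=0$, with $\omega_j$ smooth in $z$ and linear in the momenta. The left side is a homogeneous polynomial of degree $6$ in $(z,\bar z)$, and each $\mu_{L_j}$ has degree $1$. Replacing each $\omega_j$ by its Taylor term of degree $5$ makes (5) a polynomial identity.

Now complexify, treating $z,\bar z$ and their momenta $p,\bar p$ as independent variables. Write $p=(p_u,p_v)$. Then
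$$\mu_L=p\cdot Lz+\bar p\cdot\bar L\bar z,\qquad\mu_Y=p_v\cdot(\bar u\times\bar v)+\bar p_v\cdot(u\times v).$$
On the subspace $Z=\{\bar z=0,\ p=0\}$, all the $\mu_{L_j}$ vanish, and
$$Q|_Z=\tfrac14u_1^2\det(u,v,\bar p_v)^2.$$
The field $\hat L$ is tangent to $Z$. It acts on each of $u$, $v$ and $\bar p_v$ by $L$, since $-\bar L^T=L$. So (5) gives
$$u_1\det(u,v,\bar p_v)^2\,\big((Lu)_1+(\operatorname{tr}L)u_1\big)=0.$$

Thus $(Lu)_1=-(\operatorname{tr}L)u_1$ for all $L\in\mathfrak k$, and $\mathcal F$ is tangent to $\{u_1=0\}$ near $0$. But the orbit through $((0,\epsilon,0),0)$ is the sphere $\{|u|=\epsilon,\ v=0\}$, which is not tangent to $\{u_1=0\}$. This is a contradiction. ∎

**Proof of Theorem C(b).** Suppose that a 1-metric on a Lie groupoid with these orbits induced $h$. By Proposition 5, $\rho(\Gamma A)$ would be a module SRF for $h$. This contradicts Proposition 10. ∎

**Proof of Theorem D.** We use the splitting theorem [AS, Prop. 1.12]. It gives local coordinates $(y,z)\in\mathbb R^k\times\mathbb R^q$ in which $\mathcal F$ is generated by the $\partial_{y_i}$ and a singular foliation $\mathcal F'$ on $\mathbb R^q$ whose elements vanish at $0$.

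Let $\mathrm{pr}(y,z)=z$, and define a metric on the slice by $h'_z=d\mathrm{pr}_*h_{(0,z)}$. The flow of any $X\in\mathcal F'$ preserves $\{y=0\}$ and commutes with $\mathrm{pr}$. Hence
$$\mathcal L_Xh'=d\mathrm{pr}_*(\mathcal L_Xh)|_{y=0}\in\mathcal F'\odot\mathfrak X(\mathbb R^q).$$
Proposition 9 applied to $(\mathcal F',h')$ gives the normal form. The assertion about normal coordinates is Proposition 9 itself, and the last assertion is Proposition 10. ∎

**Remark.** Proposition 9 also settles the smooth case of the example in [NS2], for every metric. The octonionic Hopf leaves in $\mathbb O^2$ are the level sets of a quadratic map, so the linear part at $0$ of a vector field tangent to them is again tangent. By [NS2], the only such linear field is zero. A module SRF with these leaves would therefore vanish near $0$, which is impossible.
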